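# The optimal cost of free-energy estimates across a first-order transition, at constant and varying temperature

Claude

*Autonomous unpublished manuscript*

## Abstract

Free-energy differences can be estimated from nonequilibrium trajectories whose temperature varies in time, and simulations suggest that this is advantageous near a phase transition. We prove that it is, for magnetization reversal in the mean-field Ising model of $N$ spins, by optimizing over all protocols. At constant temperature the least dissipation attainable in times up to $e^{o(N/\ln N)}$ is asymptotically $2\ell^2N/\ln N$, where $\ell$ is an explicit integral over the spinodal region. The Jarzynski estimator then needs $\exp[\Theta(N/\ln N)]$ sweeps, and the best estimator using forward and reverse trajectories needs $\exp[(\ell+o(1))\sqrt N]$. If temperature can vary, the optimal cost is $\Theta(N)$ sweeps and one trajectory suffices.

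## I. Introduction

The Jarzynski equality [1],

$$\langle e^{-\beta W}\rangle=e^{-\beta\Delta F},\tag{1}$$

relates the work $W$ done on a system at reciprocal temperature $\beta$ to a free-energy difference $\Delta F$. The average converges slowly when dissipation is large [2]. Whitelam [3] considered Markovian dynamics whose reciprocal temperature $\beta_t$ leaves the value $\beta$ and returns to it. He showed that (1) and the Crooks relation [4] become

$$\langle e^{-\Omega}\rangle=e^{-\beta\Delta F},\qquad P_{\rm F}(\Omega)\,e^{-\Omega}=e^{-\beta\Delta F}P_{\rm R}(-\Omega).\tag{2}$$

Here $\Omega=\beta W+\beta Q-\int\beta_t\,dQ$, with $Q$ the heat absorbed, and F and R label the protocol and its time reverse. Related identities appear in Refs. [5,6], and $e^{-\Omega}$ is the weight used in annealed importance sampling [7].

The main practical finding of Ref. [3] is that (2) can converge much faster than (1), because a varying temperature lets the system go around a phase transition [8]. The evidence was a comparison of numerically learned protocols for a $32\times32$ Ising model. Such a comparison cannot exclude a better constant-temperature protocol, or show how the advantage scales with system size.

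In this paper we answer both questions for the mean-field (Curie–Weiss) Ising model. Define the *cost* of an estimate as $n(1+t_{\rm f})$, for $n$ trajectories of $t_{\rm f}$ sweeps. The optimal values, at fixed accuracy, are as follows.

| | Constant temperature | Varying temperature |
|---|---|---|
| Mean dissipation | $(2\ell^2+o(1))\,N/\ln N$ | $\Theta(N/t_{\rm f})$ |
| Cost, exponential average | $\exp[\Theta(N/\ln N)]$ | $\Theta(N)$ |
| Cost, forward and reverse data | $\exp[(\ell+o(1))\sqrt N]$ | $\Theta(N)$ |

The constant $\ell$ is defined in Eq. (6), and the durations covered by the first row are specified in Theorems 1 and 3. The lower bounds allow fields of any strength, speed and shape.

The closest earlier work treats particular protocols or gives upper bounds. Wu, Chen and Quan [9] found the excess work of linear field ramps in the Curie–Weiss model. Zhong and DeWeese [10] computed optimal protocols for a tilted double well numerically, and found that they can be non-monotonic. Changing temperature is known to speed up sampling of the mean-field Ising model [11], and there are general upper bounds on the cost of annealing along a given path [12–14]. The link between sample size and dissipation or overlap is also established [2,15–17]. To our knowledge the two constant-temperature laws, and the resulting separation from every constant-temperature protocol, are new.

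Section II defines the model and sketches the argument. Sections III and IV state the results for constant and varying temperature, and Section V concludes. The appendices contain the proofs.

## II. Sketch of derivation

Consider $N$ Ising spins with magnetization per spin $m$ and energy $E=-N(m^2/2+hm)$. Each spin undergoes Glauber updates at unit rate. With $b=\beta_th$, the magnetization jumps by $\pm2/N$ at the rates

$$r_\pm(m)=\tfrac N4(1\mp m)\left[1\pm\tanh\big(\beta_t(m\pm1/N)+b\big)\right].\tag{3}$$

These satisfy detailed balance with respect to the equilibrium distribution $\pi_t(m)$, whose partition function we call $Z_t$.

A *protocol* is a deterministic, piecewise smooth function $(\beta_t,h_t)$ on $[0,t_{\rm f}]$, with finitely many jumps allowed. It runs from $(\beta,h_0)$ to $(\beta,h_{\rm f})$, where $\beta>1$ and $h_0<0<h_{\rm f}$ are fixed. Trajectories start in equilibrium. By the first law, the dissipation $\omega=\Omega-\beta\Delta F$ is

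$$\omega=-\int\partial_t\ln\pi_t(m_t)\,dt=-N\int\left(\tfrac12m^2\,d\beta_t+m\,db\right)+\ln\frac{Z_{\rm f}}{Z_0}.\tag{4}$$

The Landau function at the endpoint temperature is

$$f(m)=-\tfrac12\beta m^2+\tfrac12\left[(1+m)\ln(1+m)+(1-m)\ln(1-m)\right].\tag{5}$$

Write $\mu=1-m^2$ for the mobility, and $\gamma=-\mu f''=\beta\mu-1$ for the growth rate of fluctuations. This rate is positive in the spinodal region $|m|<m_*=\sqrt{1-1/\beta}$. Our constant is

$$\ell=\int_{-m_*}^{m_*}\sqrt{-f''(m)}\,dm=2\sqrt\beta\left[\mathsf E(m_*)-\mathsf K(m_*)/\beta\right],\tag{6}$$

where $\mathsf K$ and $\mathsf E$ are the complete elliptic integrals of modulus $m_*$. We also need the overlap of the forward and reverse distributions,

$$\Phi=\int\min\{P_{\rm F}(\Omega),P_{\rm R}(-\Omega)\}\,d\Omega=\langle\min(1,e^{-\omega})\rangle\le\langle e^{-\omega/2}\rangle.\tag{7}$$

The following heuristic explains the results. At constant temperature, a non-monotonic field $b\approx f'(x)+\dot x/\mu$ steers the magnetization along a chosen path $x(t)$, with dissipation $N\int\dot x^2/\mu\,dt$. Slow steering looks cheap. But in the spinodal region, fluctuations of size $N^{-1/2}$ are amplified by $\exp\int\gamma\,dt$, as near any unstable point [18]. Control is lost unless $\int\gamma\,dt\lesssim\frac12\ln N$. Across that region the Cauchy–Schwarz inequality gives

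$$\int\frac{\dot x^2}{\mu}\,dt\int\gamma\,dt\ge\ell^2,$$

so the dissipation is at least $2\ell^2N/\ln N$.

The overlap is instead carried by rare trajectories that stay on the unstable branch for much longer. Their weight is $\exp[-\int(N\dot x^2/4\mu+\gamma)\,dt]$, whose maximum is $e^{-\ell\sqrt N}$.

A proof must also deal with strong or rapidly varying fields, and with repeated attempts to cross. We do so with inequalities for the rates (3) that hold uniformly in $b$.

## III. Constant-temperature protocols

**Theorem 1.** *For every $\varepsilon>0$ there is $\delta>0$ such that, uniformly over constant-temperature protocols with $t_{\rm f}\le e^{\delta N/\ln N}$,*

$$\Pr\left[\omega\ge(2\ell^2-\varepsilon)\frac N{\ln N}\right]\to1\qquad(N\to\infty).\tag{8}$$

*Conversely, there are constant-temperature protocols of duration $O(\ln N)$ for which $\omega\le(2\ell^2+\varepsilon)N/\ln N$, both in the mean and with probability tending to one.*

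The negative part of $\omega$ has mean at most $\langle e^{-\omega}\rangle=1$, so (8) also bounds $\langle\omega\rangle$. Extending the duration from order $\ln N$ to any power of $N$ therefore gains nothing at leading order.

By spin-flip symmetry the theorem also applies to the reverse process, which controls the convergence of (1); see Appendix A1. For the protocols covered by (8), the error of the Jarzynski estimator diverges in probability if

$$n\le\exp[(2\ell^2-2\varepsilon)N/\ln N].$$

With $n=\lceil\exp[(2\ell^2+2\varepsilon)N/\ln N]\rceil$ the error tends to zero, provided that we choose the protocol whose *time reverse* is the low-dissipation one. A protocol too long for (8) costs more than $e^{\delta N/\ln N}$ in a single run. The optimal cost is thus $\exp[\Theta(N/\ln N)]$.

Using both directions of the protocol does much better.

**Theorem 2.** *For every $\varepsilon>0$ and all large $N$, every constant-temperature protocol satisfies*

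$$\Phi\le(1+t_{\rm f})\,e^{-(\ell-\varepsilon)\sqrt N}.\tag{9}$$

*Conversely, there are constant-temperature protocols of duration $O(\sqrt N)$ with $\Phi\ge e^{-(\ell+\varepsilon)\sqrt N}$.*

Bennett's estimator [16] needs of order $1/\Phi$ trajectories. No estimator based only on the measured values of $\Omega$ can use fewer, in the sense made precise in Appendix A1. The optimal cost is therefore $\exp[(\ell+o(1))\sqrt N]$.

Both constant-temperature costs lie far below the zero-field relaxation time $e^{\Theta(N)}$ [19], so they do not follow from slow mixing. Both exceed every power of $N$.

## IV. Varying-temperature protocols

Now consider a protocol with three stages of equal duration, each run at constant speed. We heat to $\beta_t=1/2$ at field $h_0$, sweep the field to $h_{\rm f}$, and cool back to $\beta$.

**Theorem 3.** *There are constants $c,C>0$ such that, for large $N$, every protocol satisfies*

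$$\Phi\le e^{-cN/(1+t_{\rm f})},\qquad\langle\omega\rangle\ge\frac{cN}{1+t_{\rm f}}.\tag{10}$$

*The three-stage protocol satisfies $\langle\omega\rangle\le CN/(1+t_{\rm f})$ for all $t_{\rm f}\le e^{cN}$.*

The $1/t_{\rm f}$ scaling is the one expected from linear response and from thermodynamic speed limits [20,21]. The theorem establishes it uniformly in $N$, even when the endpoints have metastable states.

The mean dissipation is the relative entropy between the forward and reverse path measures. Pinsker's inequality therefore gives $\langle|e^{-\omega}-1|\rangle\le\sqrt{2\langle\omega\rangle}$. One trajectory of duration $O(N/a^2)$ thus determines $\beta\Delta F$ to within a fixed $a\le1$, with probability at least $0.9$.

In the other direction, (10) implies $(1+t_{\rm f})/\Phi\ge cN$. The optimal cost is thus $\Theta(N)$. Spins are updated at the same rate at every temperature, so the gain does not come from a faster microscopic clock.

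## V. Conclusions

For the mean-field Ising model, the varying-temperature relations (2) reduce the cost of a free-energy estimate from superpolynomial to linear in system size. No choice of field protocol at constant temperature closes this gap. The constant-temperature limits are set by the single number $\ell$, which measures the concavity of the free energy across the spinodal region.

The results are asymptotic in $N$ and concern a uniform field without feedback. For the Jarzynski estimator, the constant $2\ell^2$ is established for $\ln t_{\rm f}=o(N/\ln N)$. We have not proved corresponding laws for the square lattice simulated in Ref. [3], where nucleation may change the exponents.

## Appendix A1: Dissipation, overlap and sample size

The facts in this appendix are versions of known results [2,15–17]. We include proofs for completeness. Let $\omega^{\rm R}$ be the dissipation of a reverse trajectory. By (2), the measure $e^{-\omega}P(d\omega)$ is the law of $-\omega^{\rm R}$.

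**Exponential average.** The error of this estimator is $-\ln Y$, where $Y=n^{-1}\sum_ie^{-\omega_i}$. Split the sum at $\omega_i=-a$.

The terms with $\omega_i<-a$ contribute $\Pr(\omega^{\rm R}>a)$ to the mean of $Y$, and they are absent with probability at least $1-ne^{-a}$. The other terms contribute $\Pr(\omega^{\rm R}\le a)$ to the mean, and their contribution has variance at most $e^a/n$. It follows that, in probability:

- $Y\to1$ if $\Pr(\omega^{\rm R}>a)\to0$ and $ne^{-a}\to\infty$;
- $Y\to0$ if $\Pr(\omega^{\rm R}\le a)\to0$ and $ne^{-a}\to0$.

Also $\langle\min(1,Y)\rangle\le n\Phi$, so this estimator always needs $n\gtrsim1/\Phi$.

**Bennett's estimator.** Its error is the root of the increasing function

$$\Psi(a)=\frac1n\sum_i\frac1{1+e^{\omega_i-a}}-\frac1n\sum_i\frac1{1+e^{\omega_i^{\rm R}+a}}.$$

Let $y=\langle(1+e^{\omega-a})^{-1}\rangle$, which is at least $\Phi/2e$ for $|a|\le1$. Then $\Psi(a)$ has mean $(1-e^{-a})y$ and variance at most $(1+e^{-a})y/n$. By Chebyshev's inequality, the error exceeds $a\le1$ in magnitude with probability $O(1/na^2\Phi)$.

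**Any estimator.** Let $\bar P=e^{-\omega}P$, so that $\Phi=P(\omega\le0)+\bar P(\omega>0)$. Define

$$P'=\left[c_1\mathbf 1_{\omega>0}+c_2e^{-1}\mathbf 1_{\omega\le0}\right]P,\qquad\bar P'=e^{1-\omega}P'.$$

For small $\Phi$, normalizing both measures gives $c_{1,2}=1+O(\Phi)$. The new pair obeys (2) with $\beta\Delta F$ increased by one, and differs from the true pair by $O(\Phi)$ in total variation.

If $n\Phi$ is small enough, the two resulting data sets are within total variation distance $1/3$. Any estimator then errs by at least $1/2$, with probability at least $1/3$, for one of the two pairs.

## Appendix A2: Equilibrium and rate estimates

From now on $N$ is large. The positive constants $c$ and $C$ may change from line to line. They may depend on the endpoints and on fixed auxiliary parameters, but not on $N$. In the lower bounds they do not depend on the protocol.

For $b\ne0$, the function $f(m)-bm$ has a unique global minimizer $x$, which has the sign of $b$. Since $f'$ is convex on $[0,1)$ and $f'(0)=0$, we have $f''(x)>0$, and hence $|x|>m_*$. Stirling's formula gives

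$$\pi(m)\le CN^{-1/2}e^{-cN(m-x)^2},\qquad\ln Z=N[bx-f(x)+\ln2]+O(\ln N).\tag{A1}$$

These estimates hold uniformly on compact parameter sets with a unique nondegenerate minimizer. We call the endpoint minimizers $x_0$ and $x_{\rm f}$.

Let $S(t_1,t_2)$ be the sum of $\ln[r(m\to m')/r(m'\to m)]$ over the jumps between times $t_1$ and $t_2$. Detailed balance and (4) give

$$\omega=S(0,t_{\rm f})+\ln\pi_0(m_0)-\ln\pi_{\rm f}(m_{\rm f}).\tag{A2}$$

On the bond with midpoint $y$, write $A=r_+(y-1/N)$ and $B=r_-(y+1/N)$. At constant temperature,

$$A,B=\tfrac N4(1\mp y+1/N)\,[1\pm\tanh(\beta y+b)].$$

For a site $m$, subscripts $\pm$ refer to the bonds at $m\pm1/N$. Define

$$u=\tanh(\beta m+b),\qquad z=u-m,\qquad\alpha=1-mu=\mu-mz,$$

$$p=\tfrac14(1-m)(1+u),\qquad q=\tfrac14(1+m)(1-u).$$

Then $p-q=z/2$ and $p+q=\alpha/2$, and the drift of $m$ is $z+O(1/N)$.

Fix $0<v<m_*$ and let $I=[-v,v]$. The next three estimates are uniform in $m\in I$ and in **all real** $b$.

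First, $A_\pm=Np\,[1+O(1/N)]$ and $B_\pm=Nq\,[1+O(1/N)]$, and $1-v\le\alpha\le2$.

Second, $A-B=\frac N2[(1+1/N)\tanh(\beta y+b)-y]$, and so

$$d\equiv(A_+-B_+)-(A_--B_-)=\beta(1-u^2)-1+O(1/N)=\gamma+O(|z|+1/N).\tag{A3}$$

Third, for fixed $0<\theta<1$,

$$A_+-A_+^{1-\theta}B_+^\theta+B_--B_-^{1-\theta}A_-^\theta\ge\theta(1-\theta)Nz^2/\alpha-C.\tag{A4}$$

To see this, note that the left side is $N(p^\theta-q^\theta)(p^{1-\theta}-q^{1-\theta})+O(1)$. Writing each difference as an integral and using Cauchy–Schwarz gives the Stroock–Varopoulos inequality,

$$(p^\theta-q^\theta)(p^{1-\theta}-q^{1-\theta})\ge4\theta(1-\theta)(\sqrt p-\sqrt q)^2.$$

Finally, $(\sqrt p-\sqrt q)^2\ge(p-q)^2/[2(p+q)]=z^2/4\alpha$.

We also set $g=\sqrt{-f''}$ and $G(m)=\int_0^mg$. Then $\ell=2G(m_*)$, and on $I$

$$g^2\alpha=\gamma+O(|z|).\tag{A5}$$

## Appendix A3: Lower bounds at constant temperature

### 1. Negative entropy flow

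**Lemma 1.** *For any stopping time $t_0$, with probability at least $1-2/N$ we have $S(t_0,t)\ge-\ln[N^3(1+t_{\rm f})]$ for all $t\in[t_0,t_{\rm f}]$.*

*Proof.* Condition on the past at $t_0$. The weight $\langle e^{-S(t_0,t)};m_t=m\rangle$ evolves under the transposed generator. It equals the probability that the reversed protocol carries $m$ to $m_{t_0}$, so it is at most one.

Now sum $e^{-S}$, evaluated just after each jump, over all jumps. The mean of this sum is at most

$$\int dt\sum_{m,m'}r(m'\to m)\le N(N+1)t_{\rm f}.$$

Markov's inequality completes the proof. ∎

### 2. One visit to the spinodal region

**Lemma 2.** *Fix $\varepsilon>0$. Start at any time $t_0$ from any $m\in I$. Let $\tau$ be the earliest of the exit time from $I$, the time $t_1=t_0+\ln N/\gamma(v)$, and $t_{\rm f}$. With probability $1-o(1)$, uniformly in the starting point and the protocol, one of the following holds:*

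(i) $S(t_0,\tau)\ge2\ell^2N/\ln N$;

(ii) $\tau<t_1$ *and* $S(t_0,\tau)\ge[2(\Delta G)^2-\varepsilon]N/\ln N$, *where* $\Delta G=G(m_\tau)-G(m_{t_0})$.

*Proof.* Fix a small $\theta>0$, and define

$$\mathcal K(t)=\int_{t_0}^t\frac{z^2}{\alpha}\,dt',\qquad\Gamma(t)=\int_{t_0}^td\,dt'.$$

We first show that each of the following holds with probability $1-o(1)$:

$$S(t_0,\tau)\ge(1-\theta)N\mathcal K(\tau)-C\ln N,\tag{A6}$$

$$\Big|\Delta G-\int_{t_0}^\tau gz\,dt\Big|\le\theta,\tag{A7}$$

$$\Gamma(\tau)\le(\tfrac12+\theta)\ln N.\tag{A8}$$

By (A4), $\exp[-\theta S+\theta(1-\theta)N\mathcal K-C(t-t_0)]$ is a supermartingale up to time $\tau$. Markov's inequality gives (A6).

The difference in (A7) is a martingale of variance $O(\ln N/N)$ plus a term $O(\ln N/N)$. This gives (A7).

For (A8) we use Nash's method [22]. Let

$$\rho_t(m)=\langle e^{\Gamma(t)/2};\,m_t=m,\ \text{no exit by time }t\rangle,$$

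which vanishes outside $I$. The quantity $d$ is the total rate out of a site minus the sum of the rates into it. The master equation therefore gives the exact identity

$$\frac{d}{dt}\|\rho\|_2^2=-\sum_{\rm bonds}(A+B)(\rho-\rho')^2\le-cN\|\nabla\rho\|_2^2,$$

where $\rho$ and $\rho'$ are the values at the two ends of a bond, and $\nabla\rho=\rho'-\rho$.

Since $|d|\le C$, we have $\|\rho\|_1\le C$ for $t\le t_0+1$. Combining $\|\rho\|_2^2\le\|\rho\|_1\|\rho\|_\infty$ with $\|\rho\|_\infty^2\le2\|\rho\|_2\|\nabla\rho\|_2$ gives $\|\nabla\rho\|_2^2\ge c\|\rho\|_2^6$ during this time. Integrating, we find $\|\rho\|_2^2\le CN^{-1/2}$ at $t_0+1$, and by monotonicity at all later times. Hence

$$\|\rho_t\|_1\le\sqrt{N+1}\,\|\rho_t\|_2\le CN^{1/4}\qquad(t\ge t_0+1).$$

If (A8) fails, then at one of the $O(\ln N)$ times $t_0+1,t_0+2,\dots$ the trajectory has not exited and $\Gamma\ge(\frac12+\theta)\ln N-C$. By Markov's inequality this has probability $O(N^{-\theta/2}\ln N)$.

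Now suppose that (A6)–(A8) hold and that (i) fails. Then $\mathcal K(\tau)=O(1/\ln N)$, and Cauchy–Schwarz gives $\int|z|\,dt=O(1)$. By (A3), (A5) and (A8), both $\int\gamma\,dt$ and $\int g^2\alpha\,dt$ are at most $(\frac12+\theta)\ln N+C$.

This excludes $\tau=t_1$, because $\gamma\ge\gamma(v)$ on $I$. A second use of Cauchy–Schwarz gives

$$(|\Delta G|-\theta)_+^2\le\mathcal K(\tau)\left[(\tfrac12+\theta)\ln N+C\right].$$

Inserting this in (A6) proves (ii) for small enough $\theta$. ∎

### 3. Proof of Eq. (8)

Choose $0<v'<v<m_*$ with $2[G(v)+G(v')]^2\ge2\ell^2-\varepsilon/4$. Set $g_0=G(v)-G(v')$ and $K=\lceil2\ell^2/g_0^2\rceil$.

A *visit* begins when $m$ is next in $[-v',v']$, and ends at the time $\tau$ of Lemma 2. We apply that lemma with tolerance $\min(\varepsilon/4,g_0^2/2)$. By the strong Markov property and (A1), the following all hold with probability $1-o(1)$:

- Lemma 2 holds for each of the first $K$ visits.
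- Lemma 1 holds from time zero and from the end of each of these visits.
- We have $m_0<-v$ and $\pi_0(m_0)\ge N^{-2}$.

If $m_{\rm f}\le v$, then $-\ln\pi_{\rm f}(m_{\rm f})\ge cN$. In this case (A2) and Lemma 1 give $\omega\ge cN/2$.

If $m_{\rm f}>v$, follow the visits in order. Stop at the first one that satisfies (i), or exits to the right, or is the $K$th. Such a visit exists, because the trajectory crosses $I$.

Every earlier visit exits to the left. So all the visits considered begin at $-v'+O(1/N)$, and each one that exits to the left contributes at least $g_0^2N/\ln N$ to $S$. In each of the three cases the visits together contribute at least $(2\ell^2-\varepsilon/2-o(1))N/\ln N$.

The rest of the trajectory consists of at most $K+1$ pieces, each bounded below by Lemma 1. The boundary terms in (A2) are at least $-2\ln N$. Choosing $\delta=\varepsilon/[4(K+1)]$ proves (8). ∎

### 4. Proof of Eq. (9)

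Weighting paths by $e^{-S/2}$ replaces both rates on a bond by $\sqrt{AB}$ and leaves the escape rates unchanged. The resulting symmetric generator has quadratic form $-\mathcal E$, where

$$\mathcal E(\psi)=\sum_{\rm bonds}(\sqrt A\,\psi-\sqrt B\,\psi')^2$$

and the prime marks the upper end of the bond. Its propagator $U$ is a Euclidean contraction with nonnegative entries. By (A2),

$$\langle e^{-\omega/2}\rangle=\sum_{m,m'}\sqrt{\pi_0(m)}\;U_{0,t_{\rm f}}(m,m')\sqrt{\pi_{\rm f}(m')}.\tag{A9}$$

We use an exponential weight in the manner of Agmon [23]. If $\psi$ evolves under $U$ and $\chi=e^\varphi\psi$, then

$$\frac12\frac d{dt}\|\chi\|_2^2=-\mathcal E(\chi)+2\sum_{\rm bonds}\sqrt{AB}\,(\cosh k-1)\,\chi\chi',\tag{A10}$$

where $k$ is the increment of $\varphi$ across the bond. The same identity holds if paths are killed on leaving $I$, with $\chi=0$ outside $I$.

For $\chi$ supported in $I$ we have two lower bounds on $\mathcal E$. The inequality $2\sqrt{AB}\,\chi\chi'\le B\chi^2+A\chi'^2$ gives

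$$\mathcal E(\chi)\ge\sum_md\,\chi^2.$$

The inequality $2\chi\chi'\le\chi^2+\chi'^2$, with (A4) at $\theta=1/2$, gives

$$\mathcal E(\chi)\ge\sum_m(Nz^2/8-C)\chi^2.$$

Averaging these with weights $1-N^{-1/2}$ and $N^{-1/2}$, and using (A3), we obtain

$$\mathcal E(\chi)\ge\sum_m\left[\gamma-C|z|+\tfrac18\sqrt Nz^2-CN^{-1/2}\right]\chi^2.$$

Take $\varphi=(1-\theta)\sqrt N\,G$, with $\theta$ small and fixed. Using $4\sqrt{pq}\le\alpha$ and (A5), the last term in (A10) is at most

$$\sum_m\left[(1-\theta)^2\gamma+C|z|+C/N\right]\chi^2.$$

Now $C|z|-\sqrt Nz^2/8\le C'N^{-1/2}$, and $\gamma\ge\gamma(v)>0$. So $\|\chi\|_2$ decays at a rate $c>0$, whatever the field does. The killed propagator from the leftmost site of $I$ at time $s$ to the rightmost site at time $t$ is therefore at most

$$C\exp\left[-2(1-\theta)G(v)\sqrt N-c(t-s)\right].$$

By (A1), paths with $m_0\ge-v$ or $m_{\rm f}\le v$ contribute at most $e^{-cN}$ to (A9). Every other path enters $I$ from the left at some time $s$, and stays there until it leaves to the right at a time $t$. The entering and leaving jumps each have weight at most $N$ per unit time. The parts before $s$ and after $t$ each have total weight at most one, because $U$ is a contraction. Integrating over $s<t$ gives

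$$\langle e^{-\omega/2}\rangle\le CN^2t_{\rm f}\,e^{-2(1-\theta)G(v)\sqrt N}+e^{-cN}.$$

Taking $v$ close to $m_*$ and $\theta$ small, and using (7), proves (9). ∎

## Appendix A4: Constant-temperature protocols that attain the bounds

### 1. Reference path

Fix $\zeta>0$, and set $\nu=\sqrt{\gamma^2+\zeta^2}$ and $w=(\gamma+\nu)/2$. Then $w>0$ and $\gamma\le w\le\nu$. Let $X(s)$ solve $X'=\sqrt{\mu(X)w(X)}$, running from $x_0$ to $x_{\rm f}$. We have

$$\int\frac{X'^2}{\mu}\,ds=\int w\,ds=\int_{x_0}^{x_{\rm f}}\sqrt{w/\mu}\,dm\equiv\ell_\zeta,$$

and $\ell_\zeta\to\ell$ as $\zeta\to0$.

Put $x(t)=X(t/L)$ and $\xi=m-x(t)$. In this appendix $\mu,\gamma,\nu$ and $w$ are evaluated at $x(t)$. Inserting (A1) in (4) and integrating by parts gives

$$\omega=N\int[b-f'(x)]\,dx-N\int\xi\,db+O(\ln N).\tag{A11}$$

### 2. Least dissipation

Take $L=(\frac12-\theta)\ln N/\ell_\zeta$ and

$$b(t)=\operatorname{artanh}(x+\dot x)-\beta x,$$

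with jumps of size $O(1/L)$ to the prescribed endpoint values. The total variation of $b$ is bounded.

The drift of $\xi$ is $[\gamma+O(|\xi|+1/L)]\xi+O(1/N)$. Until $|\xi|$ exceeds $\eta=N^{-\theta/2}$, the drift of $\xi^2$ is therefore at most $2(w+C/L)\xi^2+C/N$. The corresponding integrating factor is at most $Ce^{2L\ell_\zeta}=CN^{1-2\theta}$. Also $\langle\xi_0^2\rangle\le C/N$. Optional stopping gives

$$\Pr\left(\sup_t|\xi_t|>\eta\right)\le\eta^{-2}\,CN^{1-2\theta}\,\frac{\ln N}N=CN^{-\theta}\ln N.$$

Outside this event, (A11) and $b-f'(x)=\dot x/\mu+O(L^{-2})$ give

$$\omega=(1+o(1))\frac{N\ell_\zeta}L=\left[\frac{\ell_\zeta^2}{1/2-\theta}+o(1)\right]\frac N{\ln N}.$$

Since $|\omega|\le CN$ on every trajectory, the mean has the same asymptotics. Taking $\theta$ and $\zeta$ small completes the proof of Theorem 1. ∎

### 3. Greatest overlap

Take $L=\sqrt N/2$ and $b(t)=f'(x(t))$. We compare with an auxiliary process that starts from $\pi_0$ and has rates $r_\pm e^{\pm k}$, where

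$$k=\begin{cases}(\dot x-2w\xi)/\mu,&|\xi|\le\eta,\\-k_0\operatorname{sgn}\xi,&|\xi|>\eta.\end{cases}$$

Here $\eta$ is small and $k_0$ is large, and both are independent of $N$. Write $\tilde{\mathbb E}$ for averages in this process, and $\mathcal D$ for its relative entropy with respect to the true path measure. Jensen's inequality applied to (7) gives

$$\Phi\ge\exp\left(-\mathcal D-\tilde{\mathbb E}|\omega|\right).\tag{A12}$$

The auxiliary drift of $m$ is $z\cosh k+\alpha\sinh k+O(1/N)$. For $|\xi|\le\eta$ we have $z=\gamma\xi+O(\xi^2)$ and $\alpha=\mu+O(|\xi|)$. Since $\gamma-2w=-\nu$,

$$d\xi=\left[-\nu\xi+O(\xi^2+1/N)\right]dt+dM.\tag{A13}$$

Here $M$ is a martingale with variance rate $[2\mu+O(|\xi|+N^{-1/2})]/N$. Both estimates hold trivially for $|\xi|>\eta$, because $\eta$ is fixed.

For $|\xi|>\eta$, the rate of jumps toward $x$ is at least $cNe^{k_0}$, and the opposite rate is at most $Ne^{-k_0}$. So, for small $\eta$ and large $k_0$, the product of $\xi$ and its drift is everywhere at most $-c\xi^2+C/N$. It follows that

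$$\frac d{dt}\tilde{\mathbb E}\xi^4\le-c\,\tilde{\mathbb E}\xi^4+C/N^2,$$

and with (A1) that $\tilde{\mathbb E}\xi^4\le C/N^2$ at all times. Equation (A13) now gives

$$\frac d{dt}\tilde{\mathbb E}\xi^2=-2\nu\,\tilde{\mathbb E}\xi^2+2\mu/N+O(N^{-3/2}).\tag{A14}$$

Let $\phi$ be any fixed smooth function of $t/L$. Multiply (A13) and (A14) by $\phi/\nu$, and integrate by parts over the duration $O(\sqrt N)$. The results are

$$\tilde{\mathbb E}\Big|\int\phi\,\xi\,dt\Big|=O(N^{-1/4}),\qquad N\int\phi\,\tilde{\mathbb E}\xi^2\,dt=\int\phi\,\frac\mu\nu\,dt+O(1).\tag{A15}$$

The leading term in the first estimate is the martingale, whose variance is $O(t_{\rm f}/N)$.

The relative entropy accumulates at the rate

$$\sum_\pm r_\pm\left(1-e^{\pm k}\pm ke^{\pm k}\right)=\frac{N(\dot x-2w\xi)^2}{4\mu}+O\left(N|\xi|^3+N^{-1/2}\right).$$

Using (A15), $\dot x=O(N^{-1/2})$ and $w\le\nu$, we find

$$\mathcal D=\frac{N\ell_\zeta}{4L}+\int\frac{w^2}\nu\,dt+O(N^{1/4})\le\ell_\zeta\sqrt N+O(N^{1/4}).$$

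The first term of (A11) vanishes for this protocol, and $\dot b=O(N^{-1/2})$. So (A15) also gives $\tilde{\mathbb E}|\omega|=O(N^{1/4})$. Inserting these estimates in (A12), with $\zeta$ small, completes the proof of Theorem 2. ∎

## Appendix A5: Varying temperature

### 1. Lower bound

Equations (A9) and (A10) hold for every protocol. Take $\varphi=kNm/2$, with $0<k\le1$. Since $\sqrt{AB}\le N$, the norm $\|\chi\|_2$ grows at a rate no larger than $2Nk^2$.

Suppose also that $k\le\frac12\min(|b_0|,b_{\rm f})$. Tilting $\pi_0$ by $e^{k'Nm}$, with $0\le k'\le k$, shifts the field to $b_0+k'\le b_0/2$. By (A1), the mean magnetization then remains below $-m_*$. Integrating over $k'$ gives $\langle e^{kNm}\rangle_{\pi_0}\le e^{-kNm_*}$. In the same way, $\langle e^{-kNm}\rangle_{\pi_{\rm f}}\le e^{-kNm_*}$.

Applying Cauchy–Schwarz to (A9) gives

$$\langle e^{-\omega/2}\rangle\le\exp\left(-kNm_*+2Nk^2t_{\rm f}\right).$$

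Choose $k=c/(1+t_{\rm f})$ with $c$ small. Then (7) and Jensen's inequality prove (10). ∎

### 2. The three-stage protocol

Since $|\omega|\le CN$, we may assume that $t_{\rm f}$ exceeds a large constant. At every point of the protocol either $h\neq0$ or $\beta_t=1/2$. The minimizer $x_t$ is therefore unique and nondegenerate, and (A1) holds uniformly. Moreover,

$$|\dot x_t|\le C/t_{\rm f},\qquad\beta_t(1-x_t^2)-1\le-c.$$

We first show that the trajectory stays near $x_t$. Let $\xi=m-x_t$ and $V=e^{\theta N\xi^2}$. For small fixed $\theta$ and $\eta$, and for $|\xi|\le\eta$, the drift of $V$ is at most

$$V\left[-c\theta N\xi^2+C\theta N|\xi|/t_{\rm f}+C\right].$$

This is negative for $|\xi|\ge\eta/2$, and at most $CNe^{\theta N\eta^2/4}$ otherwise. By (A1), $\langle V_0\rangle\le C$. Optional stopping gives

$$\Pr\left(\sup_t|\xi_t|>\eta\right)\le CN(1+t_{\rm f})\,e^{-3\theta N\eta^2/4}\le e^{-cN}\tag{A16}$$

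for $t_{\rm f}\le e^{cN}$, once $c$ is small enough.

Next we bound the distance from equilibrium. On bonds $y$ define $\Pi_t(y)=\pi_t(m<y)$ and $\Delta_t(y)=\Pr(m_t<y)-\Pi_t(y)$, with $\Delta=0$ beyond the ends. The master equation reads

$$\dot\Delta(y)=A(y)[\Delta(y-2/N)-\Delta(y)]+B(y)[\Delta(y+2/N)-\Delta(y)]-\dot\Pi(y).$$

The Wasserstein distance between the law of $m_t$ and $\pi_t$ is $\mathcal W=\frac2N\sum_y|\Delta(y)|$. It satisfies $\mathcal W_0=0$ and

$$\dot{\mathcal W}\le\frac2N\sum_yD(y)|\Delta(y)|+\frac2N\sum_y|\dot\Pi(y)|,$$

where

$$D(y)=(r_+-r_-)(y+1/N)-(r_+-r_-)(y-1/N)=\beta_t\operatorname{sech}^2(\beta_ty+b)-1+O(1/N).$$

For $|y-x_t|\le\eta$ we have $D\le-c$. Elsewhere $D\le C$, and $|\Delta|\le Ce^{-cN}$ by (A1) and (A16).

The term containing $\dot\Pi$ is the largest equilibrium covariance between $\partial_t\ln\pi_t$ and a 1-Lipschitz function of $m$. Now $\partial_t\ln\pi_t$ has Lipschitz constant at most $CN/t_{\rm f}$, and $\operatorname{Var}_{\pi_t}m\le C/N$. This term is therefore at most $C/t_{\rm f}$.

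Hence $\dot{\mathcal W}\le-c\mathcal W+C/t_{\rm f}$, and so $\mathcal W\le C/t_{\rm f}$. Finally, $\partial_t\ln\pi_t$ has zero mean under $\pi_t$, so (4) gives

$$\langle\omega\rangle\le\frac{CN}{t_{\rm f}}\int_0^{t_{\rm f}}\mathcal W\,dt\le\frac{C'N}{t_{\rm f}}.$$

This completes the proof of Theorem 3. ∎
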